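\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nt}{|\hspace{-0.8pt}|\hspace{-0.8pt}|}

\begin{document}
\title{\bf Nonlinear well-posedness for an incompressible plasma-vacuum interface with displacement current in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

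\begin{abstract}
We consider a free interface between an ideal incompressible plasma and a vacuum governed by the full Maxwell system, in three space dimensions. Morando, Secchi, Trakhinin and Trebeschi proved an a priori estimate, with a loss of three derivatives, for the constant coefficient linearization under the sharp stability condition on the vacuum electric field. We prove local existence, uniqueness and estimates without loss of derivatives for smooth solutions of the nonlinear problem in a periodic slab. The data may be large. They are subject to a pointwise stability condition which becomes the sharp one in the nonrelativistic limit. We also remove the loss from the constant coefficient estimate. The proof combines a secondary symmetrization of the Maxwell equations, a trace inequality with optimal constant, and a regularization of the pressure balance.
\end{abstract}

\section{Introduction}

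A magnetically confined plasma is separated from the wall of its container by a region that is usually modeled as a vacuum \cite{BFKK}. The surface $\Gamma(t)$ between the plasma region $\Omega^+(t)$ and the vacuum region $\Omega^-(t)$ is carried by the flow. It has to be found together with the velocity $v$, the magnetic field $H$ and the total pressure $q$ of the plasma, and the magnetic and electric fields $\cH$, $\cE$ in the vacuum.

The classical model omits the displacement current, so that $\cH$ solves the {\it pre-Maxwell} system $\nabla\times\cH=0$, $\dv\cH=0$, and $\cE$ has no effect on the motion. Under the non-collinearity condition $H\times\cH\ne0$ on $\Gamma(t)$, Trakhinin \cite{T10} obtained an estimate for the linearization of this model. The nonlinear problem was then solved by Secchi and Trakhinin \cite{ST} for a compressible plasma and by Sun, Wang and Zhang \cite{SWZ} for an incompressible one.

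If the displacement current is kept, a strong vacuum electric field can make the problem ill-posed. For relativistic and for compressible plasmas, linear estimates under a smallness assumption on this field were proved in \cite{T12} and \cite{CDS,MT}. For an incompressible plasma the threshold is known. Define $\fm=\fm(H,\cH)\ge0$ by
\begin{equation}\label{m}
\fm^2=\frac{|H|^2+|\cH|^2-\sqrt{(|H|^2+|\cH|^2)^2-4|H\times\cH|^2}}{2},
\end{equation}
and let $1/\eps$ be the dimensionless speed of light. By \cite[Theorem 3.1]{T18}, for small $\eps$ a planar interface with constant fields $\widehat H$, $\widehat\cH$ and normal electric field $\widehat\cE_1$ is neutrally stable if
\begin{equation}\label{stab0}
|\widehat\cE_1|<\fm(\widehat H,\widehat\cH),
\end{equation}
and violently unstable if the opposite strict inequality holds. Under \eqref{stab0}, Morando, Secchi, Trakhinin and Trebeschi \cite{MSTT} bounded the $L^2$ norm of a solution of the constant coefficient linearized problem by the $H^3$ norm of the source term. The well-posedness of the nonlinear problem was raised as an open question in \cite{T18}.

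Subsequent work on models with displacement current includes linear results for compressible plasmas in two dimensions \cite{T24} and with surface tension \cite{T25}. Recently Secchi, Trakhinin and Wang \cite{STW} treated the relativistic problem. They proved variable coefficient linear estimates in three dimensions under an explicit sufficient condition, and nonlinear existence in two dimensions, where the normal electric field vanishes identically. They leave existence in three dimensions open. We know of no earlier nonlinear existence theorem in three dimensions for any of these models.

In this paper we prove such a theorem for the incompressible model of \cite{T18,MSTT}. The stability condition is
\begin{equation}\label{stab}
|\cE+\eps v\times\cH|<(1-\eps|v|)\,\fm(H,\cH)\qquad\mbox{on }\Gamma(0),
\end{equation}
which for $\eps=0$ is \eqref{stab0} imposed at each point. We also show that the constant coefficient problem of \cite{MSTT} satisfies an estimate with no loss of derivatives.

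The starting point is the secondary symmetrization of the Maxwell equations from \cite{T12}. As was found in \cite{T12,MT,CDS}, it reduces the energy flux through the interface to the time derivative of a boundary integral. In \cite{STW} the corresponding integral is absorbed into the energy by means of the divergence constraints. We perform this absorption with the optimal trace constant, measuring the interface in $H^{1/2}$ and the normal components of the fields in $H^{-1/2}$. This is what reaches the threshold \eqref{stab0}. To apply it to the nonlinear problem we use a version of Alinhac's good unknowns \cite{A} that preserves the constraints exactly. We lift the interface with a gain of half a derivative, as in \cite{L,CMST}, and recover normal derivatives from divergence and curl, as in \cite{CMST}. Solutions are constructed by giving the interface an artificial inertia and stiffness.

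Sections \ref{s:nl} and \ref{s:lin} formulate the nonlinear and the linearized problems, and Section \ref{s:main} states the results. The constant coefficient estimate, which shows the mechanism in its simplest form, is proved in Section \ref{s:cc}. Section \ref{s:gar} estimates the boundary integral for a curved interface, and Section \ref{s:en} derives the basic energy inequality. In Section \ref{s:apr} we introduce the regularized problem and close the a priori estimates. Section \ref{s:ex} completes the proof of the main theorem. The local solvability of the regularized problem is proved in the appendix.

\section{The nonlinear problem}\label{s:nl}

Let $0<\eps\le1$ and $x'=(x_2,x_3)\in\mathbb T^2$. A prime will always refer to the last two components or variables. As in \cite{SWZ}, we work between two perfectly conducting walls:
\[
\Gamma(t)=\{x_1=\varphi(t,x')\},\qquad \Omega^\pm(t)=\{x\in(-1,1)\times\mathbb T^2:\ \pm(x_1-\varphi)>0\},\qquad |\varphi|<1 .
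\]
Put $U=(v,H)$, $V=(\cH,\cE)$ and $N=(1,-\nabla'\varphi)$. The equations are
\begin{gather}
\p_tv+v\cdot\nabla v-H\cdot\nabla H+\nabla q=0,\quad \p_tH+v\cdot\nabla H-H\cdot\nabla v=0,\quad \dv v=\dv H=0,\label{P}\\
\eps\p_t\cH+\nabla\times\cE=0,\qquad \eps\p_t\cE-\nabla\times\cH=0,\qquad \dv\cH=\dv\cE=0\label{V}
\end{gather}
in $\Omega^+(t)$ and $\Omega^-(t)$ respectively. The boundary conditions consist of
\begin{equation}\label{K}
\left\{\begin{array}{ll}
\p_t\varphi=v\cdot N,\quad H\cdot N=\cH\cdot N=0&\mbox{on }\Gamma(t),\\[2pt]
\cE_2+\cE_1\p_2\varphi=\eps\cH_3\p_t\varphi,\quad \cE_3+\cE_1\p_3\varphi=-\eps\cH_2\p_t\varphi\quad&\mbox{on }\Gamma(t),\\[2pt]
v_1=H_1=0&\mbox{on }\{x_1=1\},\\[2pt]
\cH_1=\cE_2=\cE_3=0&\mbox{on }\{x_1=-1\},
\end{array}\right.
\end{equation}
and the pressure balance
\begin{equation}\label{Q}
q=q^-:=\tfrac12\big(|\cH|^2-|\cE|^2\big)\qquad\mbox{on }\Gamma(t).
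\end{equation}
We prescribe $(\varphi,U,V)$ at $t=0$. {\it Smooth} means $C^\infty$ up to the boundary. A smooth solution of \eqref{P}--\eqref{K}, not necessarily satisfying \eqref{Q}, is called a {\it kinematic solution}.

The number \eqref{m} is the smaller singular value of the matrix with rows $H$ and $\cH$. Thus it is a Lipschitz function of $(H,\cH)$, it satisfies $\fm^2\le|H\times\cH|$, and on $\Gamma(t)$
\begin{equation}\label{mmin}
(H\cdot\xi)^2+(\cH\cdot\xi)^2\ge\fm^2|\xi|^2\qquad\mbox{for all }\xi\perp N .
\end{equation}

\subsection{Reduction to fixed domains}

Let $\Omega^\pm=\{0<\pm x_1<1\}$ and $\Gamma=\{x_1=0\}$. Fix a smooth $\chi\ge0$ with integral one, supported in the unit disc of $\mathbb R^2$. For a parameter $\ell>0$ and $\bi=(1,0,0)$ set
\begin{gather*}
\psi(t,x)=(1-|x_1|)\int_{\mathbb R^2}\varphi(t,x'-\ell|x_1|y)\chi(y)\,dy,\qquad \Phi=x+\psi\bi,\\
A=\nabla\Phi,\qquad J=\det A=1+\p_1\psi,\qquad P=JA^{-1},\qquad N=(1,-\nabla'\psi).
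\end{gather*}
Since $|\p_1\psi|\le\max|\varphi|+\ell\max|\nabla'\varphi|$, we can fix $\ell$ so that $J>0$ at $t=0$. As long as $J>0$, the map $\Phi(t,\cdot)$ is a diffeomorphism of $\Omega^\pm$ onto $\Omega^\pm(t)$. We keep the same letters for the unknowns composed with $\Phi$. The original derivatives become
\[
\p_t^\psi=\p_t-J^{-1}\p_t\psi\,\p_1,\qquad \nabla^\psi=A^{-T}\nabla=J^{-1}N\p_1+(0,\nabla').
\]
For any vector $X$,
\begin{equation}\label{PA}
PX=X+\nabla\psi\times(X\times\bi)=(X\cdot N,JX'),\qquad A^TX=X+X_1\nabla\psi .
\end{equation}
Introduce (cf.\ \cite{CDS})
\[
(u,b,B,D)=(Pv,PH,P\cH,P\cE),\quad e=A^T\cE-\eps\p_t\psi\,\cH\times\bi,\quad h=A^T\cH+\eps\p_t\psi\,\cE\times\bi .
\]
The chain rule gives $\dv(PX)=J\nabla^\psi\cdot X$ and
\[
\eps\p_tB+\nabla\times e=P(\eps\p_t^\psi\cH+\nabla^\psi\times\cE)+\eps\p_t\psi\,(\nabla^\psi\cdot\cH)\bi ,
\]
as well as the identity obtained by replacing $(\cH,\cE)$ with $(\cE,-\cH)$. Hence the vacuum part of \eqref{V}, \eqref{K} is equivalent to
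\begin{equation}\label{Vf}
\begin{gathered}
\eps\p_tB+\nabla\times e=0,\quad \eps\p_tD-\nabla\times h=0,\quad \dv B=\dv D=0\quad\mbox{in }\Omega^-,\\
B_1=e_2=e_3=0\quad\mbox{on }\p\Omega^- .
\end{gathered}
\end{equation}
With $z^\pm=v\pm H$ and $y^\pm=A^{-1}(z^\pm-\p_t\psi\,\bi)$, the plasma part is equivalent to
\begin{equation}\label{Pf}
\begin{gathered}
(\p_t+y^\mp\cdot\nabla)z^\pm+A^{-T}\nabla q=0,\quad \dv u=\dv b=0\quad\mbox{in }\Omega^+,\\
u_1=\p_t\psi,\quad b_1=0\quad\mbox{on }\p\Omega^+ .
\end{gathered}
\end{equation}
In particular $y^\pm$ are tangent to $\p\Omega^+$.

\subsection{Secondary symmetrization}

For a vector field $w$ on $\Omega^-$ put $\nu=\eps(\p_t\psi\,\bi+Aw)$. Since $A^T(Aw\times X)=w\times PX$,
\begin{equation}\label{S}
(h-\eps w\times D,\ e+\eps w\times B)=\big(A^T(\cH-\nu\times\cE),\ A^T(\cE+\nu\times\cH)\big)=:S_w(B,D).
\end{equation}
This defines a $6\times6$ matrix $S_w$ depending on $\eps$, $w$ and the first derivatives of $\psi$. Its bilinear form is $J\{\cH\cdot\widetilde\cH+\cE\cdot\widetilde\cE-\nu\cdot(\cE\times\widetilde\cH+\widetilde\cE\times\cH)\}$. So $S_w$ is symmetric, and for all vectors $B,D$
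\begin{equation}\label{Spos}
S_w(B,D)\cdot(B,D)\ge(1-|\nu|)\,J\big(|P^{-1}B|^2+|P^{-1}D|^2\big).
\end{equation}
It is the symmetrizer of \cite{T12} written in the present variables.

\subsection{Compatibility conditions}

A smooth function is {\it flat} if it vanishes to infinite order at $t=0$. Smooth initial data are {\it compatible} if they are attained by smooth functions $(\varphi^a,U^a,q^a,V^a)$ which satisfy \eqref{Q}, \eqref{Vf}, \eqref{Pf} up to flat errors. By Borel's lemma this is the usual requirement that a formal power series solution in $t$ exist. It is necessary for the existence of a smooth solution.

The Taylor coefficients at $t=0$ are determined recursively by the data. Those of $(\varphi,U,V)$ come from the evolution equations. Those of $q$ come from the Poisson equation implied by \eqref{P}, with \eqref{Q} on the interface and $\p_1q=0$ on the wall.

\section{Linearized problem}\label{s:lin}

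Problem \eqref{P}--\eqref{Q} has the constant solutions
\begin{equation}\label{const}
\varphi=0,\quad \hat v=(0,\hat v'),\quad \widehat H=(0,\widehat H'),\quad \widehat\cH=(0,\widehat\cH'),\quad \widehat\cE=(\widehat\cE_1,0,0).
\end{equation}
For the linearization about \eqref{const} we adopt the setting of \cite{MSTT}, except that we do not reflect the vacuum region. Thus $t\in\mathbb R$, $x'\in\mathbb R^2$, there are no walls, and $\omega=\{x_1=0\}\subset\mathbb R^4$. With $L=\p_t+\hat v\cdot\nabla$ and $K=\widehat H\cdot\nabla$, the problem and its constraints are
\begin{equation}\label{lin}
\begin{array}{ll}
Lv-KH+\nabla q=f_1,\quad LH-Kv=f_2,\quad \dv v=\dv H=0&\mbox{for }x_1>0,\\[2pt]
\eps\p_t\cH+\nabla\times\cE=0,\quad \eps\p_t\cE-\nabla\times\cH=0,\quad \dv\cH=\dv\cE=0\quad&\mbox{for }x_1<0,
\end{array}
\end{equation}
\begin{equation}\label{linb}
\begin{gathered}
v_1=L\varphi,\quad H_1=K\varphi,\quad \cH_1=\widehat\cH'\cdot\nabla'\varphi,\quad q=\widehat\cH\cdot\cH-\widehat\cE_1\cE_1,\\
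\cE_2=\eps\widehat\cH_3\p_t\varphi-\widehat\cE_1\p_2\varphi,\quad \cE_3=-\eps\widehat\cH_2\p_t\varphi-\widehat\cE_1\p_3\varphi\qquad\mbox{on }\omega .
\end{gathered}
\end{equation}
For $\gamma\ge1$ set $\|g\|_{L^2_\gamma}=\|{\rm e}^{-\gamma t}g\|_{L^2}$. In the half-spaces let $\|g\|^2_{H^k_\gamma}=\sum_{|\beta|\le k}\gamma^{2(k-|\beta|)}\|\p^\beta({\rm e}^{-\gamma t}g)\|^2_{L^2}$, with derivatives in $(t,x)$. On the boundary let $\|g\|_{H^s_\gamma(\omega)}=\|(\gamma^2-\p_t^2-\Delta')^{s/2}({\rm e}^{-\gamma t}g)\|_{L^2}$. The main theorem of \cite{MSTT} says that, under \eqref{stab0} and for small $\eps$, solutions vanishing in the past satisfy
\begin{equation}\label{old}
\|(U,V)\|^2_{L^2_\gamma}+\|(U,\cH_1,\cE_2,\cE_3)|_\omega\|^2_{L^2_\gamma(\omega)}+\|\varphi\|^2_{H^1_\gamma(\omega)}\le\frac C{\gamma^4}\|f\|^2_{H^3_\gamma},\qquad f=(f_1,f_2).
\end{equation}

\section{Main results}\label{s:main}

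For the nonlinear problem, $\|\cdot\|$ is the norm of $L^2(\Omega^\pm)$ and $|\cdot|_s$ is that of $H^s(\mathbb T^2)$. The symbol $\p$ stands for all first derivatives in space and time. We put
\[
\nt g(t)\nt_m=\sum_{|\beta|\le m}\|\p^\beta g(t)\|,\qquad E_m(t)=\nt U\nt_m+\nt V\nt_m+\sum_{k=0}^{m+1}|\p_t^k\varphi|_{m+\frac12-k}.
\]
For $\varrho>0$ we consider the conditions
\begin{equation}\tag{$S_\varrho$}\label{Sr}
J\ge\varrho,\qquad 2\eps\max_\Gamma|v|\,\max_\Gamma|N|\le1-\varrho,\qquad |\cE+\eps v\times\cH|\le(1-\eps|v|)\,\fm-\varrho\ \mbox{ on }\Gamma .
\end{equation}
The first is arranged at $t=0$ by the choice of $\ell$. The second keeps the flow at the interface well below the speed of light. The third is \eqref{stab}.

\begin{theorem}\label{t1}
Let $0<\eps\le1$, and let the initial data be smooth, compatible and satisfy $(S_{2\varrho})$ for some $\varrho>0$. There is $T>0$, depending only on $\ell$, $\varrho$ and an upper bound for $E_4(0)$, such that problem \eqref{P}--\eqref{Q} has a unique smooth solution on $[0,T]$. This solution satisfies \eqref{Sr}. Moreover:
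\begin{itemize}
\item[{\rm(i)}] For every $m\ge4$, $\sup_{[0,T]}E_m$ is bounded in terms of $m$, $\ell$, $\varrho$ and $E_m(0)$.
\item[{\rm(ii)}] If two smooth solutions satisfy \eqref{Sr} and $E_3\le M$ on $[0,T]$, then the size
\[
\cN_0=\|U-\widetilde U\|+\|V-\widetilde V\|+|\varphi-\widetilde\varphi|_{1/2}+|\p_t(\varphi-\widetilde\varphi)|_{-1/2}
\]
of their difference satisfies $\cN_0(t)\le C{\rm e}^{Ct}\cN_0(0)$, where $C=C(\ell,\varrho,M)$.
\item[{\rm(iii)}] A smooth solution on $[0,T^*)$, $T^*<\infty$, extends past $T^*$ if $E_3$ stays bounded and $(S_{\varrho'})$ holds on $[0,T^*)$ for some $\varrho'>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $0<\eps\le1$, $\hat\mu=\widehat\cE_1+\eps(\hat v_2\widehat\cH_3-\hat v_3\widehat\cH_2)$ and $\hat\fm=\fm(\widehat H,\widehat\cH)>0$. Assume that
\[
d:=1-\eps|\hat v|-|\hat\mu|/\hat\fm>0,
\]
which is \eqref{stab} for the state \eqref{const}. Then for all $\gamma\ge1$ every solution of \eqref{lin}, \eqref{linb} with $(U,V)\in L^2_\gamma$ and $\varphi\in H^1_\gamma(\omega)$ satisfies
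\begin{gather}
\|(U,V)\|_{L^2_\gamma}\le\frac1{d\gamma}\|f\|_{L^2_\gamma},\label{new0}\\
\|(U,V)\|_{H^1_\gamma}+\|(U,V)|_\omega\|_{H^{1/2}_\gamma(\omega)}+\|\varphi\|_{H^{3/2}_\gamma(\omega)}\le\frac C\gamma\|f\|_{H^1_\gamma}\label{new1}
\end{gather}
whenever the right-hand sides are finite. Here $C$ depends only on \eqref{const} and a lower bound for $d$.
\end{theorem}

\begin{remark}
Under \eqref{stab0}, $d$ is bounded away from zero for small $\eps$. By \eqref{new1}, the left-hand side of \eqref{old} is then at most $C\gamma^{-3}\|f\|^2_{H^1_\gamma}\le C\gamma^{-7}\|f\|^2_{H^3_\gamma}$. So Theorem \ref{t2} contains the main theorem of \cite{MSTT}. By the linear instability result of \cite{T18}, the threshold in \eqref{stab} is sharp in the limit $\eps\to0$. We do not claim that it is sharp for fixed $\eps>0$.
\end{remark}

\begin{remark}
The constants in Theorem \ref{t1} depend on $\eps$ only through the norms $E_m$, which contain time derivatives. We prove existence for smooth data only. Simple compatible data of arbitrary size are obtained by adding to $(\widehat\cH,\widehat\cE)$ in \eqref{const} any smooth divergence-free fields with compact support in the open set $\Omega^-$.
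\end{remark}

\section{Estimate without loss for the constant coefficient problem}\label{s:cc}

We prove Theorem \ref{t2}. Multiply the unknowns and $f$ by ${\rm e}^{-\gamma t}$ and take the Fourier transform in $(t,x')$, denoted by a tilde, with $\eta$ dual to $x'$. After a frequency cut-off we may assume that the transforms are supported in a compact set on which $\eta\ne0$; the cut-off is removed at the end by monotone convergence. Then all tangential derivatives are in $L^2_\gamma$, and \eqref{lin} shows that $q,v_1,H_1,V\in H^1_\gamma$. This justifies the integrations by parts below.

Put $h^*=\cH-\eps\hat v\times\cE$ and $e^*=\cE+\eps\hat v\times\cH$. From \eqref{lin} and \eqref{linb},
\begin{gather*}
\eps L\cH+\nabla\times e^*=0,\qquad \eps L\cE-\nabla\times h^*=0\qquad\mbox{for }x_1<0,\\
e_2^*=\eps\widehat\cH_3v_1-\hat\mu\p_2\varphi,\qquad e_3^*=-\eps\widehat\cH_2v_1-\hat\mu\p_3\varphi,\qquad q=\widehat\cH\cdot h^*-\hat\mu\cE_1\qquad\mbox{on }\omega .
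\end{gather*}
Take the $L^2_\gamma$ product $(\cdot,\cdot)$ of the plasma equations with $U$, and of these vacuum equations with $\eps^{-1}(h^*,e^*)$. Since $\p_2h_3^*-\p_3h_2^*=\eps L\cE_1$, the boundary terms add up to
\[
-(q,v_1)_\omega+\eps^{-1}\{(e_2^*,h_3^*)_\omega-(e_3^*,h_2^*)_\omega\}=\hat\mu(\cE_1,L\varphi)_\omega+\hat\mu(\varphi,L\cE_1)_\omega=2\gamma\hat\mu(\varphi,\cE_1)_\omega .
\]
We obtain the energy identity that also underlies \cite[Section 5]{MSTT}:
\begin{equation}\label{ccid}
\gamma\big\{\|U\|^2_{L^2_\gamma}+(\cH,h^*)+(\cE,e^*)+2\hat\mu(\varphi,\cE_1)_\omega\big\}=(f,U).
\end{equation}
For a divergence-free field $X$ in either half-space,
\[
|\tilde X_1(0)|^2\le2|\eta|\int|\tilde X_1||\tilde X'|\,dx_1\le|\eta|\int|\tilde X|^2dx_1 .
\]
We apply this to $H$, $\cH$ and $\cE$. By \eqref{mmin} and \eqref{linb}, $\hat\fm^2|\eta|^2|\tilde\varphi|^2\le|\tilde H_1(0)|^2+|\tilde\cH_1(0)|^2$. Therefore
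\[
2\hat\fm\,|(\varphi,\cE_1)_\omega|\le2\|(H,\cH)\|_{L^2_\gamma}\|\cE\|_{L^2_\gamma}\le\|(U,V)\|^2_{L^2_\gamma}.
\]
Also $(\cH,h^*)+(\cE,e^*)\ge(1-\eps|\hat v|)\|V\|^2_{L^2_\gamma}$. So the expression in braces in \eqref{ccid} is at least $d\|(U,V)\|_{L^2_\gamma}^2$, and \eqref{new0} follows.

Estimate \eqref{new0} applies to tangential derivatives as well. The Maxwell system expresses $\p_1V$ through them. In the plasma, $(L\mp K)\nabla\times(v\pm H)=\nabla\times(f_1\pm f_2)$, and the symbol of $L\mp K$ has real part $\gamma$. This bounds the curls of $v$ and $H$ by $C\gamma^{-1}\|f\|_{H^1_\gamma}$, and the divergence constraints then bound $\p_1U$. We have estimated the first term in \eqref{new1}, and the trace theorem gives the second. Finally, since $\widehat H\times\widehat\cH\ne0$, the first three conditions in \eqref{linb} express $\p_t\varphi$ and $\nabla'\varphi$ through the traces of $v_1,H_1,\cH_1$. This gives the third term and proves Theorem \ref{t2}.

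\section{Estimate of the boundary integral for a curved interface}\label{s:gar}

We return to the periodic slab and consider a kinematic solution satisfying \eqref{Sr}. In \eqref{S} we choose
\[
w(t,x)=(0,v'(t,0,x')),\qquad\mbox{and we put}\qquad a=1-|\nu| .
\]
Then $\nu=\eps v$ on $\Gamma$. Since $|\p_t\psi|\le\max|\p_t\varphi|$ and $|\nabla'\psi|\le\max|\nabla'\varphi|$, both $|\p_t\psi|$ and $|Aw|$ are at most $\max_\Gamma|v|\max_\Gamma|N|$. Hence $\varrho\le a\le1$ in $\Omega^-$. By \eqref{Vf}, the last two components of $e+\eps w\times B$ vanish on $\Gamma$. In view of \eqref{S} this means that
\begin{equation}\label{mu}
\cE+\eps v\times\cH=\mu N\quad\mbox{on }\Gamma,\qquad \mu=\cE_1+\eps(v_2\cH_3-v_3\cH_2).
\end{equation}
We write $\|X\|_\psi^2=\int J|P^{-1}X|^2dx$. For smooth fields the divergence theorem gives
\begin{equation}\label{ntr}
|X_1|_{-1/2}\le C\|X\|\qquad\mbox{if }\dv X=0 .
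\end{equation}

\begin{lemma}\label{l:gar}
Fix $t$. Let $\theta$ be smooth on $\Gamma$. Let $\dot b$ in $\Omega^+$ and $\dot B,\dot D$ in $\Omega^-$ be smooth divergence-free fields such that
\begin{equation}\label{bB}
\dot b_1=\dv'(\theta H'),\qquad \dot B_1=\dv'(\theta\cH')\qquad\mbox{on }\Gamma .
\end{equation}
Put $\cI=\|\dot b\|_\psi^2+\|\sqrt a\,\dot B\|_\psi^2+\|\sqrt a\,\dot D\|_\psi^2$. Then
\[
\cI+2\int_\Gamma\mu\theta\dot D_1\ge c\big(\cI+|\theta|_{1/2}^2\big)-C|\theta|^2_{-1/2},
\]
where $c,C>0$ depend only on $\ell$, $\varrho$ and an upper bound for $E_3(t)$.
\end{lemma}

\begin{proof}
The Lipschitz norms of $U$, $V$, $\p\psi$, $a$ and $\mu$ are controlled by $E_3$; see \eqref{lift} below. By \eqref{Sr} we have $\fm\ge\varrho$ and $|\mu N|\le k\,a\fm$ on $\Gamma$, with a controlled constant $k<1$.

{\it Step 1: the interface.} Since $|H_2\cH_3-H_3\cH_2||N|=|H\times\cH|\ge\varrho^2$, we can solve \eqref{bB} for $\nabla'\theta$. Lipschitz functions are multipliers of $H^{-1/2}$, so \eqref{ntr} gives $|\theta|_{1/2}\le C(\cI^{1/2}+|\theta|_0)$. By interpolation,
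\begin{equation}\label{g1}
|\theta|_{1/2}^2\le C\big(\cI+|\theta|_{-1/2}^2\big).
\end{equation}

{\it Step 2: a trace inequality with frozen coefficients.} Freeze $A,J,P,N$ at a point of $\Gamma$. For a frequency $\eta$ of $\mathbb T^2$ let $\xi$ be the orthogonal projection of $(0,\eta)$ onto $N^\perp$. For $M\ge1$ put
\[
\lambda(\eta)=|N|\big(|\xi|^2+M^2\big)^{1/2},\qquad\mbox{so that}\qquad (1+|\eta|^2)^{1/2}\le\lambda\le C(|\eta|+M).
\]
We regard $\lambda$ as a Fourier multiplier. We claim that every smooth compactly supported field $X$ on $\{\pm x_1\ge0\}\times\mathbb T^2$ satisfies
\begin{equation}\label{g2}
|\lambda^{-1/2}X_1|_0\le\Big(\int J|P^{-1}X|^2dx\Big)^{1/2}+\frac CM\|\dv X\| .
\end{equation}
Indeed, let $s=\lambda/|N|^2$ and
\[
\phi=\exp\big\{i\eta\cdot x'+Jx_1\big(\mp s-i(0,\eta)\cdot N/|N|^2\big)\big\}.
\]
Then $A^{-T}\nabla\phi=(\mp sN+i\xi)\phi$, and integration over the half-line gives
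\[
\int J|A^{-T}\nabla\phi|^2dx_1=\frac{s^2|N|^2+|\xi|^2}{2s}\le\lambda,\qquad \int J|\phi|^2dx_1=\frac1{2s}\le\frac\lambda{M^2}.
\]
Integrate $\dv(X\bar\phi)=J\,P^{-1}X\cdot A^{-T}\nabla\bar\phi+\bar\phi\dv X$ and apply the Cauchy--Schwarz inequality. This proves \eqref{g2} for each Fourier mode of $X$, and Minkowski's inequality gives \eqref{g2} in general.

{\it Step 3: localization.} Let $0<r<1$. Below, $C$ is independent of $r$, while $C_r$ may depend on it. Take a finite smooth partition $\sum_j\zeta_j^2=1$ of $\mathbb T^2$, with $\zeta_j$ supported in a disc of radius $r$. Take also a cut-off $0\le\zeta(x_1)\le1$ supported in $(-r,r)$, with $\zeta(0)=1$. An index $(j)$ denotes freezing at the center of the $j$th disc. Set
\[
\mathsf X^2=\sum_ja_{(j)}\Big(|\lambda_{(j)}^{-1/2}\zeta_j\dot b_1|_0^2+|\lambda_{(j)}^{-1/2}\zeta_j\dot B_1|_0^2\Big),\qquad \mathsf Y^2=\sum_ja_{(j)}|\lambda_{(j)}^{-1/2}\zeta_j\dot D_1|_0^2 .
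\]
Apply \eqref{g2} to $\zeta\zeta_j\dot b$, $\zeta\zeta_j\dot B$ and $\zeta\zeta_j\dot D$. Their divergences are bounded in $L^2$ by $C_r\cI^{1/2}$. On their supports the frozen coefficients differ from the true ones by at most $Cr$. Choosing $M$ large in terms of $r$, and using $a_{(j)}\le1$ for $\dot b$, we get
\begin{equation}\label{g3}
\mathsf X^2+\mathsf Y^2\le(1+Cr)\,\cI .
\end{equation}

Let $\Lambda=(1-\Delta')^{1/2}$. The commutator of $\Lambda^{1/2}$ with a Lipschitz function is bounded on $L^2$. Consequently, for $g=H',\cH',\mu$,
\begin{equation}\label{g4}
\sum_j|(g-g_{(j)})\zeta_j\theta|_{1/2}^2\le Cr^2|\theta|_{1/2}^2+C_r|\theta|_0^2 .
\end{equation}
By \eqref{bB},
\[
H'_{(j)}\cdot\nabla'(\zeta_j\theta)=\zeta_j\dot b_1-\dv'\big((H'-H'_{(j)})\zeta_j\theta\big)+\theta H'\cdot\nabla'\zeta_j,
\]
and similarly for $\cH'$ and $\dot B_1$. At the frozen point $H\cdot\xi=H'\cdot\eta$ and $\cH\cdot\xi=\cH'\cdot\eta$. Thus \eqref{mmin} and $|\mu N|\le ka\fm$ give, at that point,
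\[
a^{-1}\mu^2\lambda\le k^2a\,\lambda^{-1}\big\{(H'\cdot\eta)^2+(\cH'\cdot\eta)^2\big\}+C_r .
\]
Combining the last three displays with the bounds on $\lambda$, we find
\[
\Big(\sum_ja_{(j)}^{-1}|\lambda_{(j)}^{1/2}\zeta_j\mu\theta|_0^2\Big)^{1/2}\le k\mathsf X+Cr|\theta|_{1/2}+C_r|\theta|_0\le k\mathsf X+Cr\cI^{1/2}+C_r|\theta|_{-1/2},
\]
where the second step uses interpolation and \eqref{g1}. Now write $\mu\theta\dot D_1=\sum_j(\zeta_j\mu\theta)(\zeta_j\dot D_1)$. By \eqref{g3},
\[
2\Big|\int_\Gamma\mu\theta\dot D_1\Big|\le2\big(k\mathsf X+Cr\cI^{1/2}+C_r|\theta|_{-1/2}\big)\mathsf Y\le(k+Cr)\cI+C_r|\theta|_{-1/2}^2 .
\]
Fix $r$ so that $k+Cr<1$ and use \eqref{g1} once more.
\end{proof}

\section{Energy inequality for tangential derivatives and differences}\label{s:en}

\subsection{Remainder terms}

The map $\varphi\mapsto\psi$ is the Fourier multiplier $(1-|x_1|)\hat\chi(\ell|x_1|\eta)$, where $\hat\chi$ is a Schwartz function. Integration in $x_1$ gives
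\begin{equation}\label{lift}
\|\psi\|_{H^k(\Omega^\pm)}\le C|\varphi|_{k-1/2}\quad(k\ge0),\qquad\mbox{hence}\qquad\nt\psi\nt_{m+1}\le CE_m .
\end{equation}
Let $Z=(U,\p\psi)$ in $\Omega^+$ and $Z=(V,\p\psi)$ in $\Omega^-$. We write $G(Z)$ for various functions that are smooth on the range of $Z$ allowed by \eqref{Sr}, uniformly in $\eps\le1$.

\begin{lemma}\label{l:prod}
Let $m\ge4$ and $\Pi=G(Z)\,\p^{\beta_1}Z\cdots\p^{\beta_n}Z$. With $C$ depending on $m,\ell,\varrho$ and $E_{m-1}$,
\begin{itemize}
\item $\|\Pi\|\le C(1+E_m)$ if $\max|\beta_i|\le m$ and $\sum|\beta_i|\le m+1$;
\item $\|\Pi\|\le C$ if $\max|\beta_i|\le m-1$ and $\sum|\beta_i|\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
Order the factors so that $|\beta_1|\ge|\beta_2|\ge\cdots$. For $i\ge3$ we have $|\beta_i|\le m-3$, so these factors are bounded. In the first case the two leading factors lie in $H^{m-|\beta_1|}$ and $H^{m-1-|\beta_2|}$. In the second they lie in $H^{m-1-|\beta_1|}$ and $H^{m-1-|\beta_2|}$. The exponents are nonnegative and their sum is at least $m-2\ge2$, so the product is in $L^2$.
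\end{proof}

We treat two operations $\delta$ on kinematic solutions satisfying \eqref{Sr} at the same time. In both cases we put
\[
\theta=\delta\varphi,\qquad\Theta=\delta\psi,\qquad\cN_0=\|\delta U\|+\|\delta V\|+|\theta|_{1/2}+|\p_t\theta|_{-1/2}.
\]
\begin{itemize}
\item[(a)] $\delta=\p^\alpha$ is a derivative of order $m\ge4$ in $(t,x')$, and $\cN=1+E_m$. Constants depend on $m,\ell,\varrho$ and $\sup E_{m-1}$.
\item[(b)] $\delta$ is the difference between a second such solution and the given one, and $\cN=\cN_0$. Constants depend on $\ell,\varrho$ and $\sup E_3$ for both solutions.
\end{itemize}
For $k=0,1$, the symbol $O_k$ denotes a function $R$ with $\nt R(t)\nt_k\le C\cN(t)$ for all $t$. Thus $\delta Z=O_0$ and $\Theta=O_1$, by \eqref{lift}. Integration in time gives
\begin{equation}\label{R}
\|O_1(t)\|^2+|\theta(t)|^2_{-1/2}\le C\cR(t),\qquad\cR(t):=\cN(0)^2+\int_0^t\cN^2 .
\end{equation}
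A {\it coefficient} is a smooth function of $Z$, $\p Z$ and their traces on $\Gamma$, the traces being extended independently of $x_1$. Since $E_3$ is controlled, a coefficient is bounded and has first derivatives in $L^4$. Therefore multiplication by a coefficient preserves the classes $O_0$ and $O_1$. Moreover,
\begin{equation}\label{rules}
\delta\big(G(Z)\big)=dG(Z)\,\delta Z+O_1,\qquad \delta\big(G(Z)Y\big)=G(Z)\,\delta Y+O_0,
\end{equation}
whenever $Y$ is a sum of terms of the form $G(Z)\p Z$. In case (a) this is the Leibniz rule and Lemma \ref{l:prod}. In case (b) the first remainder is quadratic in $\delta Z$, so it and its first derivatives are bounded pointwise by $C|\delta Z|$. The second remainder is also bounded by $C|\delta Z|$. By \eqref{Pf} we may take $Y=\nabla q$.

\subsection{Good unknowns}

For each of the pairs $(F,X)=(u,v),(b,H),(B,\cH),(D,\cE)$ define
\[
\dot F=\delta F-\nabla\times(\Theta\,X\times\bi),
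\]
and put
\[
\dot e=\delta e-\nabla(\Theta\cE_1)+\eps\p_t(\Theta\,\cH\times\bi),\qquad \dot h=\delta h-\nabla(\Theta\cH_1)-\eps\p_t(\Theta\,\cE\times\bi).
\]
By \eqref{PA} and \eqref{rules}, the terms containing $\p\Theta$ cancel, and
\begin{equation}\label{good}
\begin{gathered}
\dot F=P\,\delta X+O_1,\\
\dot e=A^T\delta\cE-\eps\p_t\psi\,\delta\cH\times\bi+O_1,\qquad \dot h=A^T\delta\cH+\eps\p_t\psi\,\delta\cE\times\bi+O_1 .
\end{gathered}
\end{equation}
The following relations hold with no remainder. The fields $\dot u,\dot b,\dot B,\dot D$ are divergence-free, and
\begin{equation}\label{dotV}
\eps\p_t\dot B+\nabla\times\dot e=0,\qquad \eps\p_t\dot D-\nabla\times\dot h=0 .
\end{equation}
On $\Gamma$ we have \eqref{bB} and
\begin{equation}\label{dotb}
\dot u_1=\p_t\theta+\dv'(\theta v'),\qquad \dot e_2=\eps\p_t(\theta\cH_3)-\p_2(\theta\cE_1),\qquad \dot e_3=-\eps\p_t(\theta\cH_2)-\p_3(\theta\cE_1).
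\end{equation}
Since $\Theta=0$ on the walls, $\dot u_1,\dot b_1,\dot B_1,\dot e_2,\dot e_3$ vanish there.

\begin{proposition}\label{p:en}
In both cases {\rm(a)} and {\rm(b)} there are $c,C>0$, independent of $\eps$, such that
\begin{equation}\label{basic}
c\,\cN_0(t)^2+\int_0^t\!\!\int_\Gamma\dot u_1\,\delta(q^--q)\le C\cR(t).
\end{equation}
\end{proposition}

\begin{proof}
{\it Plasma.} Let $\dot z^\pm=P^{-1}(\dot u\pm\dot b)=\delta z^\pm+O_1$. By \eqref{Pf} and \eqref{rules},
\[
(\p_t+y^\mp\cdot\nabla)\dot z^\pm+A^{-T}\nabla\delta q=O_0 .
\]
Multiply by $\frac12J\dot z^\pm$, add, and integrate. The pressure term is $\int\dot u\cdot\nabla\delta q$, and $\dv\dot u=0$. Hence
\begin{equation}\label{e1}
\frac12\frac d{dt}\big(\|\dot u\|_\psi^2+\|\dot b\|_\psi^2\big)-\int_\Gamma\dot u_1\,\delta q\le C\cN^2 .
\end{equation}

{\it Vacuum.} Let $w$ be as in Section \ref{s:gar}, and now let $L=\p_t+w\cdot\nabla$. A direct computation from \eqref{mu}, \eqref{bB} and \eqref{dotb} gives, on $\Gamma$,
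\begin{align*}
\dot e_2+\eps v_3\dot B_1&=\eps\cH_3\dot u_1-\p_2(\mu\theta)+\eps c_2\theta,& c_2&=L\cH_3-\cH'\cdot\nabla'v_3,\\
\dot e_3-\eps v_2\dot B_1&=-\eps\cH_2\dot u_1-\p_3(\mu\theta)+\eps c_3\theta,& c_3&=-L\cH_2+\cH'\cdot\nabla'v_2 .
\end{align*}
The terms with $c_2,c_3$ cannot be left on the boundary, because the tangential trace of $\dot h$ is not controlled. We move them into the interior by setting
\[
h^*=\dot h-\eps w\times\dot D,\qquad e^*=\dot e+\eps w\times\dot B-\eps\Theta\,(0,c_2,c_3),\qquad W=(h^*,e^*).
\]
Then $e_2^*=e_3^*=0$ on the wall, and
\begin{equation}\label{estar}
e_2^*=\eps\cH_3\dot u_1-\p_2(\mu\theta),\qquad e_3^*=-\eps\cH_2\dot u_1-\p_3(\mu\theta)\qquad\mbox{on }\Gamma .
\end{equation}
By \eqref{S} and \eqref{good},
\begin{equation}\label{WS}
W=S_w(\dot B,\dot D)+O_1 .
\end{equation}
Since $\dv\dot B=0$, we have $\nabla\times(w\times\dot B)=-w\cdot\nabla\dot B+O_0$, and likewise for $\dot D$. So \eqref{dotV} and \eqref{WS} give
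\[
S_w^{-1}LW+\eps^{-1}(\nabla\times e^*,-\nabla\times h^*)=O_0 .
\]
Multiplying by $W$ and integrating, we obtain
\begin{equation}\label{e2}
\frac12\frac d{dt}\int_{\Omega^-}S_w^{-1}W\cdot W+\mathcal Q\le C\cN^2,\qquad\mathcal Q=\frac1\eps\int_\Gamma(e_2^*h_3^*-e_3^*h_2^*).
\end{equation}

{\it The boundary term.} By \eqref{dotV}, $\p_2h_3^*-\p_3h_2^*=\eps\{\p_t\dot D_1+\dv'(\dot D_1v')\}$ on $\Gamma$. Inserting \eqref{estar} and integrating by parts, we find
\[
\mathcal Q=\frac d{dt}\int_\Gamma\mu\theta\dot D_1+\int_\Gamma\dot u_1\big(\cH_2h_2^*+\cH_3h_3^*-\mu\dot D_1\big)-\int_\Gamma(L\mu-\mu\dv'v')\,\theta\dot D_1 .
\]
On $\Gamma$ we have $A(0,\cH')=\cH$. Up to traces of $O_1$ functions we also have $h^*=A^T(\delta\cH-\eps v\times\delta\cE)$ and $\dot D_1=N\cdot\delta\cE$. Hence, up to such traces, \eqref{mu} and \eqref{rules} give
\[
\cH_2h_2^*+\cH_3h_3^*-\mu\dot D_1=\cH\cdot\delta\cH+(\eps v\times\cH-\mu N)\cdot\delta\cE=\cH\cdot\delta\cH-\cE\cdot\delta\cE=\delta q^- .
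\]
By \eqref{ntr}, the integral over $\Gamma$ of $\dot u_1$ or $\dot D_1$ against the trace of an $O_1$ function is bounded by $C\cN^2$. This applies in particular to the last integral in $\mathcal Q$. Adding \eqref{e1} and \eqref{e2}, we therefore get
\[
\frac12\frac d{dt}\Big\{\|\dot u\|_\psi^2+\|\dot b\|_\psi^2+\int_{\Omega^-}S_w^{-1}W\cdot W+2\int_\Gamma\mu\theta\dot D_1\Big\}+\int_\Gamma\dot u_1\,\delta(q^--q)\le C\cN^2 .
\]

{\it Positivity.} At $t=0$ the expression in braces is at most $C\cN(0)^2$. By \eqref{WS}, \eqref{Spos} and \eqref{R}, at time $t$ it is at least
\[
\|\dot u\|_\psi^2+\cI+2\int_\Gamma\mu\theta\dot D_1-C\cI^{1/2}\cR^{1/2}.
\]
By Lemma \ref{l:gar} and \eqref{R}, this is at least $c(\|\dot u\|^2+\cI+|\theta|_{1/2}^2)-C\cR$. Finally, \eqref{good} and \eqref{R} let us return to $\delta U$ and $\delta V$, and \eqref{dotb} gives $|\p_t\theta|_{-1/2}\le C(\|\dot u\|+|\theta|_{1/2})$. This proves \eqref{basic}.
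\end{proof}

\section{A priori estimates for the original and the regularized problems}\label{s:apr}

Let $\Box=\p_t^2-\eps^{-2}\Delta'$, and let $g$ be a given smooth function on $[0,1]\times\mathbb T^2$. For $0<\kappa\le1$, the {\it regularized problem} consists of \eqref{P}--\eqref{K} and
\begin{equation}\label{Qk}
q^--q=\cM(\Box\varphi-g)\quad\mbox{on }\Gamma,\qquad\cM=\kappa\Lambda^8=\kappa(1-\Delta')^4 .
\end{equation}
Its additional energy is
\[
Y_m=\kappa\sum_{|\alpha|=m}\big(|\p^\alpha\varphi|_4^2+|\p\p^\alpha\varphi|_4^2\big).
\]

\begin{proposition}\label{p:apr}
For $m\ge4$, a smooth solution of \eqref{P}--\eqref{Q} satisfying \eqref{Sr} on $[0,t]$ obeys
\begin{equation}\label{apr}
E_m(t)^2\le C\Big(1+E_m(0)^2+\int_0^tE_m^2\Big),\qquad C=C\big(m,\ell,\varrho,\sup\nolimits_{[0,t]}E_{m-1}\big).
\end{equation}
For the regularized problem, $m\ge9$ and $t\le1$, the same holds with $E_m^2+Y_m$ in place of $E_m^2$. The constant then depends also on $\eps$ and $g$, but not on $\kappa$.
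\end{proposition}

\begin{proof}
We use the notation of case (a).

{\it Normal derivatives in the vacuum.} Written with $\p_t^\psi$ and $\nabla^\psi$, equations \eqref{V} express
\[
N\times\p_1\cE-\eps\p_t\psi\,\p_1\cH,\qquad N\times\p_1\cH+\eps\p_t\psi\,\p_1\cE,\qquad N\cdot\p_1\cE,\qquad N\cdot\p_1\cH
\]
through tangential derivatives of $V$. The Euclidean norm of this collection is at least $(|N|-\eps|\p_t\psi|)|\p_1V|\ge\varrho|\p_1V|$. Hence $\p_1V=G(Z)(\p_tV,\nabla'V)$. Differentiate this $m-1$ times. The commutators are bounded by the second part of Lemma \ref{l:prod}. Induction on the number of normal derivatives gives
\begin{equation}\label{nV}
\nt V\nt_m\le C\Big(1+\sum_\alpha\|\p^\alpha V\|\Big),
\end{equation}
where the sum runs over tangential derivatives of order $m$.

{\it Normal derivatives in the plasma.} The vorticities $\varpi^\pm=\nabla^\psi\times z^\pm$ satisfy
\[
(\p_t+y^\mp\cdot\nabla)\varpi^\pm=-\sum_j\nabla^\psi z_j^\mp\times\p_j^\psi z^\pm .
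\]
Differentiate up to $m-1$ times. Since $y^\mp$ is tangent to the boundary, the first part of Lemma \ref{l:prod} yields $\nt\varpi^\pm\nt_{m-1}^2\le C\cR$. The divergence and the curl of $z^\pm$ determine $N\cdot\p_1z^\pm$ and $N\times\p_1z^\pm$, so $\p_1z^\pm=G(Z)(\nabla'z^\pm,\varpi^\pm)$. We argue as for \eqref{nV} and recall the definition of $E_m$. For every kinematic solution satisfying \eqref{Sr} we get
\begin{equation}\label{nall}
E_m^2\le C\Big(\cR+\sum_\alpha\cN_0^2\Big).
\end{equation}
Under \eqref{Q} the integral in \eqref{basic} vanishes, and \eqref{apr} follows.

{\it The regularizing term.} Let $\vartheta=\Lambda^4\theta$. By \eqref{dotb}, $\Lambda^4\dot u_1=L\vartheta+\sigma$. Here $\sigma$ is a sum of spatial derivatives of $\theta$ of order at most four, multiplied by derivatives of $v'$ of order at most five. For $m\ge9$, $E_{m-1}$ bounds six derivatives of $v$ in $L^\infty$. Thus $|\sigma|_0\le C|\vartheta|_0$ and $|\p\sigma|_0\le C(|\vartheta|_0+|\p\vartheta|_0)$. By \eqref{Qk} and integration by parts,
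\begin{align*}
\int_\Gamma\dot u_1\,\delta(q^--q)&=\kappa\int_\Gamma(L\vartheta+\sigma)(\Box\vartheta-\Lambda^4\p^\alpha g)\\
&\ge\kappa\frac d{dt}\int_\Gamma\Big\{\frac{(\p_t\vartheta)^2+\eps^{-2}|\nabla'\vartheta|^2}2+\p_t\vartheta\,(v'\cdot\nabla'\vartheta+\sigma)\Big\}-C(1+Y_m).
\end{align*}
Since $\eps|v'|\le1/2$, the last integral is at least $c|\p\vartheta|_0^2-C|\vartheta|_0^2$. Also $\kappa|\vartheta(t)|_0^2\le Y_m(0)+\int_0^tY_m$. We insert these bounds in \eqref{basic}, sum over $\alpha$ and use \eqref{nall}.
\end{proof}

\section{Construction of the solution}\label{s:ex}

For fixed $\kappa$ we need only a qualitative existence statement, whose proof is given in Appendix \ref{app}.

\begin{proposition}\label{p:loc}
Let $\kappa>0$. Suppose that smooth functions $(\varphi^a,U^a,q^a,V^a)$ satisfy \eqref{Vf}, \eqref{Pf}, \eqref{Qk} up to flat errors, and that $J>0$ and $\eps|\p_t\psi|<1$ at $t=0$. Then on some interval $[0,T]$ the regularized problem has a smooth solution with the same Taylor series at $t=0$.
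\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
{\it Uniqueness.} For two solutions of \eqref{P}--\eqref{Q}, case (b) of Proposition \ref{p:en} and Gronwall's lemma give (ii). Uniqueness follows: any other smooth solution satisfies $(S_{\varrho/2})$ for a short time after the last moment up to which it agrees with a solution satisfying \eqref{Sr}.

{\it Existence for a short time.} Take $(\varphi^a,U^a,q^a,V^a)$ from the definition of compatibility and put $g=\Box\varphi^a$. Then Proposition \ref{p:loc} applies for every $\kappa\in(0,1]$. The Taylor series of the solution at $t=0$ does not depend on $\kappa$, so $E_m(0)$ and $Y_m(0)$ are bounded uniformly in $\kappa$.

As long as $t\le1$, $E_8\le E_8(0)+1$ and \eqref{Sr} hold, Proposition \ref{p:apr} and Gronwall's lemma bound $E_9$. This bound controls the Lipschitz constants in time of $E_8$ and of the quantities in \eqref{Sr}. By continuity there is $T_0\in(0,1)$, independent of $\kappa$, such that $E_8\le E_8(0)+1$ and $(S_{3\varrho/2})$ hold on any interval $[0,t]\subset[0,T_0]$ on which a solution with this Taylor series exists. Induction on $m$ then bounds all $E_m$ there, uniformly in $\kappa$. The derivatives of $q$ are bounded by \eqref{Pf} and \eqref{Qk}.

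Consider the set of $t\in(0,T_0]$ for which such a solution exists on $[0,t]$. It is nonempty. It is closed by these bounds and the Arzel\`a--Ascoli theorem. It is open by Proposition \ref{p:loc}, applied at time $t$ to any smooth extension of the solution. Hence it contains $T_0$. Along a sequence $\kappa\to0$ the solutions converge in $C^\infty$ to a solution of \eqref{P}--\eqref{Q} on $[0,T_0]$.

{\it Lifespan and estimates.} Under the assumptions of (iii), estimate \eqref{apr} bounds $E_4,E_5,\ldots$ in turn. So the solution is smooth on $[0,T^*]$. Its value at $T^*$ is then a compatible initial state, and the previous step extends the solution. This proves (iii).

Finally, we repeat the continuity argument with $(E_3,E_4)$ in place of $(E_8,E_9)$, using \eqref{apr}. It gives $T\le1$, depending only on $\ell$, $\varrho$ and a bound for $E_4(0)$, such that $E_3\le E_3(0)+1$ and \eqref{Sr} hold up to time $T$ as long as the solution exists. By (iii) the solution exists on $[0,T]$. Assertion (i) follows from \eqref{apr} by induction on $m$.
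\end{proof}

\appendix
\section{Proof of Proposition \ref{p:loc}}\label{app}

We apply the Schauder--Tychonoff theorem in $C^\infty$. Constants may now depend on $\kappa$, $\eps$, $g$ and the given approximate solution. Fix $\varrho>0$ such that $J\ge2\varrho$ and $\eps|\p_t\psi|\le1-2\varrho$ at $t=0$. Call $\varphi$ {\it admissible} if $J\ge\varrho$ and $\eps|\p_t\psi|\le1-\varrho$. By \eqref{Pf}, $\int_\Gamma\p_t\varphi^a$ is flat. After subtracting a flat function of $t$ from $\varphi^a$, we may assume that it is zero.

We use the following linear result. Let $S$ be a smooth, symmetric, positive definite matrix on $[0,T]\times\overline{\Omega^-}$, and let $f$ be smooth and flat. Then the problem
\begin{equation}\label{linmax}
\p_t\big(S^{-1}(h,e)\big)+\eps^{-1}(\nabla\times e,-\nabla\times h)=f,\qquad e_2=e_3=0\ \mbox{ on }\p\Omega^-,
\end{equation}
with zero initial data, has a unique smooth solution, and this solution is flat. It is a case of the regularity theory for symmetric hyperbolic systems with maximally nonnegative boundary conditions and a boundary matrix of constant rank \cite{R,G,S}.

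\subsection{Definition of the map}

Let $X=(\varphi,z^+,z^-,V)$ be smooth on $[0,T]$, $T\le1$. Assume that $X$ has the Taylor series of the approximate solution $X^a$ at $t=0$, that $\varphi$ is admissible, and that $\int_\Gamma\p_t\varphi=0$. No other constraint is imposed. We define $X^\sharp$ in four steps. The first three are written in the original variables, in the domain $\Omega^+(t)$ determined by $\varphi$. The use of a projection to restore the constraints follows Kato and Lai \cite{KL}.

{\it Step 1.} Solve Neumann problems for $p^\pm$ so that $\bar z^\pm=z^\pm-\nabla p^\pm$ satisfy
\[
\dv\bar z^\pm=0,\qquad\bar z^\pm\cdot N=\p_t\varphi\ \mbox{ on }\Gamma(t),\qquad\bar z_1^\pm=0\ \mbox{ on }\{x_1=1\}.
\]
This is possible because $\int_\Gamma\p_t\varphi=0$. Put $\mathbf a^\pm=(\p_t+\bar z^\mp\cdot\nabla)\bar z^\pm$. Differentiating the constraints gives $\mathbf a_1^\pm=0$ on the wall and
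\begin{equation}\label{acc}
\dv\mathbf a^\pm=f_0:=\sum_{i,j}\p_i\bar z_j^-\,\p_j\bar z_i^+,\qquad\mathbf a^\pm\cdot N=\p_t^2\varphi+g_0\ \mbox{ on }\Gamma(t),
\end{equation}
where $g_0=(\bar z^++\bar z^-)'\cdot\nabla'\p_t\varphi+\sum_{i,j\ge2}\bar z_i^+\bar z_j^-\p_i\p_j\varphi$. Note that $f_0$ and $g_0$ are the same for both signs.

{\it Step 2.} With $q^-$ computed from $V$, solve
\begin{equation}\label{robin}
\begin{gathered}
-\Delta q=f_0\ \mbox{ in }\Omega^+(t),\qquad\p_1q=0\ \mbox{ on }\{x_1=1\},\\
-N\cdot\nabla q+\cM^{-1}q=g_0+\eps^{-2}\Delta'\varphi+g+\cM^{-1}q^-\ \mbox{ on }\Gamma(t).
\end{gathered}
\end{equation}
The associated form $\int|\nabla q|^2dx+\int q\,\cM^{-1}q\,dx'$ is coercive on $H^1$, so $q$ exists and is unique.

{\it Step 3.} With the initial values of $X^a$ and $\p_t\varphi^a$, solve
\begin{equation}\label{step3}
\Box\varphi^\sharp=g+\cM^{-1}(q^--q)|_\Gamma,\qquad(\p_t+\bar z^\mp\cdot\nabla)z^{\sharp\pm}=-\nabla q .
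\end{equation}
The transport equations need no boundary condition. The divergence theorem, applied to \eqref{acc} and \eqref{robin}, shows that the right-hand side of the wave equation has mean zero. Hence $\int_\Gamma\p_t\varphi^\sharp=0$.

{\it Step 4.} As long as $\varphi^\sharp$ is admissible, let $V^\sharp$ solve \eqref{Vf} for the interface $\varphi^\sharp$, with the given initial data. To construct it, correct $(h^a,e^a)$ by a flat function so that $e^a_2=e^a_3=0$ on $\p\Omega^-$, and subtract it. This leaves \eqref{linmax}, where $S=S_0$ is the matrix \eqref{S} for $\varphi^\sharp$ and $w=0$. The remaining conditions in \eqref{Vf} propagate from $t=0$.

The Taylor series is preserved at each step. Indeed, $\nabla p^\pm$ is flat. By \eqref{acc}, $q^a$ satisfies \eqref{robin} up to flat errors, so $q-q^a$ is flat. Hence $\varphi^\sharp-\varphi^a$ and $z^{\sharp\pm}-z^{a\pm}$ are flat, and so are the source term in Step 4 and $V^\sharp-V^a$.

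A fixed point solves the regularized problem. If $X^\sharp=X$, then \eqref{Qk} and \eqref{Vf} hold, and the last line of \eqref{robin} becomes $-N\cdot\nabla q=\p_t^2\varphi+g_0$. By \eqref{acc}, the fields $\mathbf a^\pm+\nabla q$ are divergence-free and tangent to the boundary. They are therefore orthogonal to $\nabla p^\pm$ in $L^2(\Omega^+(t))$. On the other hand, \eqref{step3} gives
\[
(\p_t+\bar z^\mp\cdot\nabla)\nabla p^\pm=-(\mathbf a^\pm+\nabla q).
\]
Thus $\int_{\Omega^+(t)}|\nabla p^\pm|^2$ is constant, hence zero. So $\bar z^\pm=z^\pm$, and \eqref{Pf} holds.

\subsection{Estimate of the map}

We go back to the fixed domains and put
\[
\|f\|_{j,l}=\sum_{k\le j}\|\p_t^kf\|_{H^{j+l-k}(\Omega^+)},\qquad|f|_{j,l}=\sum_{k\le j}|\p_t^kf|_{j+l-k},
\]
\[
F_s=\nt V\nt_s+\|z^+\|_{s,3}+\|z^-\|_{s,3}+|\varphi|_{s+1,4}.
\]
Let $F_s^\sharp$ be the same quantity for $X^\sharp$. We claim that for $s\ge4$, as long as $\varphi^\sharp$ is admissible,
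\begin{equation}\label{map}
F_s^\sharp(t)^2\le C_s\Big(1+F_s(t)+\int_0^t\big(F_s^2+F_s^{\sharp\,2}\big)\Big),
\end{equation}
where $C_s$ depends on $X$ only through an upper bound for $F_{s-1}+F_{s-1}^\sharp$ on $[0,t]$. It is essential that $F_s(t)$ appears to the first power. In the proof, $C$ has the same dependence as $C_s$, $\cN=1+F_s+F_s^\sharp$, and $\cR$ is as in \eqref{R}.

{\it Elliptic problems.} The geometry is of lower order, since $\|\psi\|_{s,4}\le C|\varphi|_{s,4}\le C$. Let $l\ge2$ and $j+l\le s+2$. Differentiate the Neumann or Robin problem $k\le j$ times in $t$, and apply the standard $H^{j+l+2-k}$ estimate inductively in $k$. This bounds the solution in $\|\cdot\|_{j,l+2}$ by the interior data in $\|\cdot\|_{j,l}$ and the boundary data in $|\cdot|_{j,l+1/2}$. (For the Neumann problem we normalize the mean over $\Omega^+$.)

Write $q=q_0+q_1$, where $q_1$ solves \eqref{robin} with $\cM^{-1}q^-$ as the only datum. Let $\bar y^\pm=A^{-1}(\bar z^\pm-\p_t\psi\,\bi)$. The spaces $H^2(\Omega^+)$ and $H^{5/2}(\Gamma)$ are algebras, and in the Leibniz rule of order $s$ at most one factor receives $s$ derivatives. Hence
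\begin{equation}\label{ell}
\|(\bar z^\pm,\bar y^\pm)\|_{s-1,3}+\|q_0\|_{s-1,4}\le C,\qquad\|(\bar z^\pm,\bar y^\pm)\|_{s,3}+\|q_0\|_{s,4}\le C\cN .
\end{equation}
By Lemma \ref{l:prod}, $\nt q^-\nt_{s-1}\le C$ and $\nt q^-\nt_s\le C(1+F_s)$. The trace inequality $|f|_0^2\le C\|f\|\,\|f\|_{H^1}$ and the smoothing effect of $\cM^{-1}$ then give
\begin{equation}\label{half}
|q^-|_{s-1,0}^2+\|q_1\|_{s-1,5}^2+|\cM^{-1}(q^--q)|_{s-1,5}^2\le C(1+F_s).
\end{equation}

{\it Wave and transport equations.} The energy estimates for \eqref{step3}, with at most $s-1$ time derivatives applied, give
\[
|\varphi^\sharp|_{s,5}^2+\|z^{\sharp\pm}\|_{s-1,4}^2\le C\cR .
\]
For the transport equations we use $\|q\|_{s-1,5}\le C\cN$. Each commutator term is a product of a derivative of $\bar y^\mp$ and a derivative of $z^{\sharp\pm}$, of total order at most $s+4$. Both factors have order at most $s+3$ and contain at most $s-1$ time derivatives. One of them has order at most $s$ and is bounded in $L^\infty$ by $C$. The other is bounded in $L^2$ by $C\cN$.

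The highest time derivatives are read off from \eqref{step3}. By \eqref{ell} and \eqref{half},
\[
|\p_t^{s+1}\varphi^\sharp|_4^2+\|\p_t^sz^{\sharp\pm}\|_{H^3}^2\le C(\cR+F_s).
\]

{\it Maxwell equations.} We form the good unknowns of Section \ref{s:en} for $(\varphi^\sharp,V^\sharp)$, with $\delta=\p^\alpha$ tangential of order $s$. The vacuum relations in \eqref{good}--\eqref{dotb}, as well as \eqref{nV}, use only \eqref{Vf} and admissibility.

We first show that $\theta=\p^\alpha\varphi^\sharp$ and its first derivatives are traces of $O_1$ functions vanishing at $x_1=-1$. For all of them except $\p_t^{s+1}\varphi^\sharp$, it is enough to multiply by $1+x_1$. For the exceptional one, write
\[
\p_t^2\varphi^\sharp=g_1+\mathcal K(t)\big[q^-|_\Gamma\big],\qquad g_1=\eps^{-2}\Delta'\varphi^\sharp+g-\cM^{-1}q_0|_\Gamma,
\]
where $\mathcal K(t)$ is the linear operator $q^-|_\Gamma\mapsto\cM^{-1}(q^--q_1)|_\Gamma$. In the fixed domain, the coefficients of the coercive form in Step 2 have $s$ time derivatives bounded in $L^\infty$ by $C$. Hence $\mathcal K$ and its first $s$ time derivatives are bounded by $C$ as operators from $L^2(\mathbb T^2)$ to $H^1(\mathbb T^2)$. By \eqref{ell}, $|g_1|_{s,0}\le C\cN$. Since $\nt q^-\nt_s\le C\cN$, the function
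\[
(1+x_1)\,\p_t^{s-1}\big\{g_1+\mathcal K(t)[q^-(t,x_1,\cdot)]\big\}
\]
is $O_1$ in $\Omega^-$, and its trace on $\Gamma$ is $\p_t^{s+1}\varphi^\sharp$.

By \eqref{dotb}, there is therefore a field $e^*=\dot e+O_1$ with $e^*_2=e^*_3=0$ on $\p\Omega^-$. Put $W=(\dot h,e^*)=S_0(\dot B,\dot D)+O_1$. As $\eps$ is fixed, \eqref{dotV} gives
\[
S_0^{-1}\p_tW+\eps^{-1}(\nabla\times e^*,-\nabla\times\dot h)=O_0 .
\]
There is no boundary flux, so $\|W\|^2\le C\cR$. Now \eqref{good}, \eqref{R} and \eqref{nV} give $\nt V^\sharp\nt_s^2\le C\cR$. This completes the proof of \eqref{map}.

\subsection{The fixed point}

Given $C_s$, put $\gamma_s=8C_s$ and choose $K_s>\sup_{[0,1]}F_s(X^a)^2$ such that $C_s(1+\sqrt{K_s})\le K_s/4$. If $F_s^2$ and $F_s^{\sharp\,2}$ are bounded by $K_s{\rm e}^{\gamma_st}$ up to some time, then \eqref{map} improves the second bound to $\frac12K_s{\rm e}^{\gamma_st}$.

We start with the constant $C_4$ that corresponds to the bound $F_3,F_3^\sharp\le F_3(0)+1$. We have $F_3(t)\le F_3(0)+C\int_0^tF_4$, and $F_4$ controls the time derivatives of $J$ and $\p_t\psi$. So we can choose $T$ so small that $F_4^2\le K_4{\rm e}^{\gamma_4t}$ implies $F_3<F_3(0)+1$ and admissibility with strict inequalities, for $t\le T$. By continuity, if $X$ satisfies this bound on $[0,T]$, then $X^\sharp$ is defined on $[0,T]$ and satisfies it too. For $s\ge5$ we determine $C_s$ from $K_{s-1}$ and $\gamma_{s-1}$ and argue in the same way, with the same $T$.

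Let $\mathcal C$ be the set of smooth $X$ on $[0,T]$ with the prescribed Taylor series, with $\int_\Gamma\p_t\varphi=0$, and with $F_s(t)^2\le K_s{\rm e}^{\gamma_st}$ for all $s\ge4$. It contains $X^a$ and is convex. It is closed and bounded in $C^\infty$, hence compact. We have shown that $X\mapsto X^\sharp$ maps $\mathcal C$ into itself. The linear problems in Steps 1--4 have unique smooth solutions (up to the constants in $p^\pm$), so the map has closed graph and is therefore continuous. The Schauder--Tychonoff theorem gives a fixed point, and Proposition \ref{p:loc} is proved.

\end{document}
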